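\documentclass[a4paper]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\MO}{\textsc{Min Ones}}
\newcommand{\Alt}{\textsc{Alt}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\collapse}{\mathsf{NP}\subseteq\mathsf{coNP/poly}}

\begin{document}

\title{Polynomial Kernels for Min Ones Problems with Lists over Every Finite Domain}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Gamma$ be a finite set of relations on a finite domain containing $0$. The problem $\MO(\Gamma)$ asks whether a system of constraints over $\Gamma$ has a solution in which at most $k$ variables are nonzero. It is always fixed-parameter tractable. Kratsch and Wahlstr\"om (2010) determined the Boolean languages for which it has a polynomial kernel.

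We settle this question over every finite domain for conservative languages, that is, when each variable may carry a list of allowed values. There is a decidable condition on $\Gamma$ with the following properties. (1) If it holds, then we can find in polynomial time $k^{O(1)}$ variables that contain every minimal support of size at most $k$, which gives a polynomial kernel. (2) If it fails, then $\MO(\Gamma)$ has no polynomial compression unless $\collapse$. For some languages this lower bound cannot be obtained by an OR-composition.
\end{abstract}

\section{Introduction}

Many combinatorial problems ask for a solution that departs from a default in few places. Examples include deleting a few vertices from a graph, recolouring a few vertices of an improper colouring, and finding a sparse solution of a system of equations. To model such problems, fix a finite domain $D$ with a default value $0$, and a finite set $\Gamma$ of relations on $D$. An instance of $\MO(\Gamma)$ consists of constraints over $\Gamma$ and a parameter $k$. The question is whether some solution has at most $k$ nonzero variables. The set of nonzero variables is the \emph{support} of the solution.

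As a small example, let $x\in\{1,2\}$ and $y,z\in\{0,1\}$, with constraints $(x=1\Rightarrow y=1)$ and $(x=2\Rightarrow z=1)$. The minimal supports are $\{x,y\}$ and $\{x,z\}$. Both values of $x$ cost the same, but the choice between them decides which other variable is paid for. On the Boolean domain there are no such choices, because the support determines the solution.

Branching on a violated constraint shows that $\MO(\Gamma)$ is fixed-parameter tractable for every $\Gamma$~\cite{BM}, so the main question is whether it has a polynomial kernel. Kratsch and Wahlstr\"om~\cite{KW} answered this for $D=\{0,1\}$. Unless $\collapse$, there is a polynomial kernel exactly when the problem is in $\mathsf P$ or all relations of $\Gamma$ have a closure property called mergeability. Kratsch, Marx and Wahlstr\"om~\cite{KMW} treated the Boolean problems that ask for at least $k$ or exactly $k$ ones.

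Bulatov and Marx~\cite{BM} took the parameterization by solution size to arbitrary finite domains. For languages closed under substitution of constants, they determined when finding a solution with exactly $k$ nonzero variables is fixed-parameter tractable. To our knowledge, no corresponding classification of kernels has been available on any domain with three or more elements. Work on kernels over such domains has used other parameters, such as the number of variables~\cite{LW}, or has dealt with single problems, such as repairing a colouring~\cite{DL,GJLMR}.

We give this classification for \emph{conservative} languages, which contain all unary relations. This is the setting of list colouring and list homomorphism, and of the dichotomy of Bulatov~\cite{Bul11}. On the Boolean domain it means only that both constants are available.

The form of the Boolean theorem does not survive. Let $E=\{2,3,4\}$ and $D=\{0,1\}\cup E$, and consider the relations
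\begin{align*}
R_{\rm Horn}&=\{0,1\}^3\setminus\{(1,1,0)\},\\
R_{\rm col}&=\{(d,e)\in E^2: d\ne e\}\cup\{(1,1)\},\\
R_{\rm flag}&=(E\times\{0\})\cup\{(1,1)\}.
\end{align*}
With lists and the first two relations, the problem is $\NP$-hard and contains the non-mergeable relation $R_{\rm Horn}$. It nevertheless has a polynomial kernel: at most $k$ variables occur in $R_{\rm col}$-constraints, and the Horn part can be solved separately. Adding $R_{\rm flag}$ lets the Horn constraints read the answers to a few small colouring problems. As we shall see, this destroys the kernel.

\paragraph{Our results.} We define a decidable property of conservative languages, called \emph{stepwise mergeability}. If $\Gamma$ has it, then $\MO(\Gamma)$ has a polynomial kernel. Otherwise it has no polynomial compression unless $\collapse$ (Theorem~\ref{th:main}). We deduce a dichotomy for the problem of repairing a given assignment by at most $k$ changes (Corollary~\ref{cor:repair}).

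The kernel alternates between marking variables and shrinking lists. Each phase eliminates one pair of values from the lists of all unmarked variables. It uses the sunflower restrictions of~\cite{KW} and a generalization of their merge operation. Values are deleted on the basis of auxiliary instances like those in Mar\'oti's reduction (see~\cite[Section~4.2]{Bul16}), which are solved by the algorithm of Bulatov~\cite{Bul17} or Zhuk~\cite{Zhuk}.

For the lower bound, compositions of the usual OR type do not suffice (Proposition~\ref{prop:example}). We show instead that the problem can look up one bit of a large table, at an address determined by a few instances of \textsc{Sat}. A problem that can do this is incompressible, by an extension of a collision argument of Fomin and Golovach~\cite{FG}. The main work is to build such a table from an arbitrary language that violates the condition.

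\paragraph{Organization.} Section~\ref{sec:prelim} introduces gadgets and two auxiliary problems. Section~\ref{sec:lower} derives lower bounds from particular gadgets. The dichotomy is stated and proved in Section~\ref{sec:dich}, and Section~\ref{sec:concl} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

Throughout, $\Gamma$ is a fixed finite conservative language on a finite set $D\ni0$. A \emph{formula} consists of a set $V$ of variables and constraints $R(v_1,\dots,v_r)$ with $R\in\Gamma$; variables may repeat. The \emph{list} $L(v)$ is the set of values allowed by the unary constraints on $v$. A \emph{$k$-solution} is a solution whose support has size at most $k$. A \emph{polymorphism} is an operation on the domain that preserves every relation of the language when applied coordinatewise. A \emph{pair} always means an ordered pair of distinct elements of $D$. We write $[n]=\{1,\dots,n\}$.

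\subsection{Gadgets and further notation}

For an $r$-ary relation $R\in\Gamma$ and $K\subseteq[r]$, let $R^K$ consist of the tuples of $R$ that remain in $R$ when all entries outside $K$ are replaced by $0$. This is the sunflower restriction of~\cite{KW}.

A \emph{gadget} has \emph{global} and \emph{local} variables. Its constraints have the form $R^K(v_1,\dots,v_r)$, where $K$ is the set of positions holding global variables. Thus a global variable can be given any list, and a local variable any list containing $0$. Every solution of a gadget can be \emph{reset}: it remains a solution when all local variables are set to $0$. A gadget can be written as a formula, using two $R$-constraints for each $R^K$-constraint and one extra variable with list $\{0\}$.

Let $B\subseteq D\setminus\{0\}$. In a \emph{$B$-gadget}, some local variables carry a \emph{label} from $B$. Labels are not constraints. A solution is \emph{active} if every labelled variable takes its label as its value.

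\paragraph{Wires, links and gates.} Let $\pi=(a,b)$ be a pair. A \emph{$\pi$-wire} is a local variable restricted to $\{0,a,b\}$, or a global variable restricted to $\{a,b\}$. It is \emph{on} if its value is not $b$. We use two kinds of $B$-gadgets with input and output wires. In both, we require that the output is on in every active solution in which all inputs are on.
\begin{description}
\item[A $B$-link from $\rho=(a',b')$ to $\pi$] has a $\rho$-wire $y$ as input and a local $\pi$-wire $x$ as output, possibly $x=y$. It has active solutions with $(y,x)=(a',a)$ and with $(y,x)=(b',b)$. The link is \emph{local} or \emph{global} according as $y$ is.
\item[A $B$-gate for $\pi$] has three local $\pi$-wires: a \emph{switch} input $y$, a \emph{data} input $x$, and an output $x'$. It has active solutions in which $(y,x,x')$ takes each of the values
\[(a,a,a),\qquad(a,b,b),\qquad(b,a,0),\qquad(b,b,0).\]
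\end{description}
We say that $\pi$ \emph{sustains} a nonempty set $A\subseteq D\setminus\{0\}$ if for every $d\in A$ there is a local $A$-link from $\pi$ to $(d,0)$.

\paragraph{Alternative solutions.} An instance of $\Alt(a,b)$ consists of a formula, a solution $\sigma$, and a variable $x$ with $\sigma(x)=a$. The question is whether some solution has $x=b$. The problem $\Alt_B(a,b)$ is defined in the same way for $B$-gadgets, active solutions, and a local variable $x$.

\begin{proposition}\label{prop:alt}
The problem $\Alt(a,b)$ is polynomial-time equivalent to $\mathrm{CSP}(\Delta)$ for a finite language $\Delta$ that can be computed from $\Gamma,a,b$. The same holds for $\Alt_B(a,b)$ when $a,b\in B\cup\{0\}$.
\end{proposition}
\begin{proof}
For $\Alt_B(a,b)$, use the domain $\{\mathsf g,\mathsf l\}\times D\times D$. The coordinates record whether a variable is global or local, its given value, and its new value. For all $R$, $K$ and $\alpha\in R^K$, include the relation $\{((\epsilon_i,\alpha_i,\beta_i))_i:\beta\in R^K\}$, where $\epsilon_i=\mathsf g$ exactly for $i\in K$. Also include the singletons $\{(\mathsf l,d,d)\}$ for $d\in B$, and $\{(\mathsf l,a,b)\}$. An instance of $\Alt_B(a,b)$ translates directly.

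Conversely, each constraint over this language determines the first two coordinates of its variables. Reject if these conflict, or if a variable is subject to two different singletons. Otherwise the instance describes a $B$-gadget, an active solution, and a set of variables that must change from $a$ to $b$. Accept if this set is empty, and otherwise identify its members into one variable $x$.

For $\Alt(a,b)$, use only $K=[r]$ and the singleton $\{(\mathsf g,a,b)\}$.
\end{proof}

By the theorem of Bulatov~\cite{Bul17} and Zhuk~\cite{Zhuk}, combined with~\cite{KMM}, $\mathrm{CSP}(\Delta)$ is in $\mathsf P$ if $\Delta$ has a polymorphism satisfying $f(x,y,x,z)=f(y,x,z,y)$, and is $\NP$-complete otherwise. We call the problems of Proposition~\ref{prop:alt} \emph{easy} or \emph{hard} accordingly.

A pair $(a,b)$ is \emph{reducible} if $\Alt(a,b)$ is easy and $\Gamma$ has a binary polymorphism $f$ with $f(a,b)=b$ and $f(0,e)=0$ for all $e\in D$. We write $\Pi$ for the set of irreducible pairs.

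\subsection{Kernels and compressions}

A \emph{polynomial compression} of a parameterized problem is a deterministic polynomial-time reduction to an arbitrary language, with output length polynomial in the parameter. It is a \emph{polynomial kernel} if the output is an instance of the same problem, with polynomially bounded parameter. The inclusion $\collapse$ would collapse the polynomial hierarchy. For the standard method of excluding compressions, see~\cite{BJK}.

\section{Lower bounds from table lookups}\label{sec:lower}

A \emph{query} of order $(\ell,t)$, where $t\ge3$, consists of a set $M\subseteq[t]^\ell$ and CNF formulas $\phi_{j,i}$ of size at most $t$, for $j\in[\ell]$ and $i\in[t]$. It has \emph{address} $\lambda\in[t]^\ell$ if, for every $j$, the only unsatisfiable formula among $\phi_{j,1},\dots,\phi_{j,t}$ is $\phi_{j,\lambda_j}$.

A parameterized problem \emph{answers queries} if for every $\ell$ there is a polynomial-time map from queries of order $(\ell,t)$ to instances, with two properties. The parameter is $t^{O(1)}$, and a query with address $\lambda$ is mapped to a yes-instance exactly when $\lambda\notin M$. In this section, the exponent in $t^{O(1)}$ is always independent of $\ell$. Constant factors and running times may depend on $\ell$.

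The next proof follows the argument of Fomin and Golovach~\cite{FG} for AND-compression of uniquely satisfiable circuits, with hashing used to describe many branches by few formulas. See also Sivakumar~\cite{Siv} for an earlier use of unique witnesses of this kind.

\begin{lemma}\label{lem:query}
If a problem answers queries and has a polynomial compression, then $\collapse$.
\end{lemma}
\begin{proof}
Compose the two maps, and call the resulting string the \emph{fingerprint} of the query. There is an integer $\kappa$ such that, for every $\ell$ and all large $t$, fingerprints have fewer than $N=t^\kappa$ bits. Fix $\ell=2\kappa$.

Let $\psi$ be a CNF formula on $n$ variables. Choose a sufficiently large power of two $t$, polynomial in the size of $\psi$, and identify $[t]$ with $\mathbb F_2^{\log t}$. The following nondeterministic algorithm maintains a set $W$ of bit strings, initially containing only the empty string. In each round $p=1,\dots,n$ it replaces every string by its two extensions. It then repeats the following steps while $|W|\ge N$.
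\begin{enumerate}
\item Take $W'\subseteq W$ of size $N$. Guess a linear map $\eta=(\eta_1,\dots,\eta_\ell)\colon\mathbb F_2^p\to[t]^\ell$, and check that it is injective on $W'$.
\item Let $\phi_{j,i}$ express that $\psi$ has a satisfying assignment whose prefix $w$ of length $p$ has $\eta_j(w)\ne i$. Its size is polynomial in $\log t$ and the size of $\psi$, and hence at most $t$.
\item Guess distinct sets $M,M'\subseteq\eta(W')$, and check that the two resulting queries have equal fingerprints. Delete from $W$ a string $w\in W'$ with $\eta(w)\in M\triangle M'$.
\end{enumerate}
It accepts if all checks succeed and no string in the final set $W$ satisfies $\psi$.

Suitable guesses always exist. A random $\eta$ is injective on $W'$ with positive probability, since $t^\ell=N^2$. Moreover, there are $2^N$ sets $M$ and fewer than $2^N$ fingerprints. So every unsatisfiable formula is accepted.

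Suppose that $\psi$ has exactly one satisfying assignment, with current prefix $w^*$. Both queries in Step~3 then have address $\eta(w^*)$. Their fingerprints are equal, so $\eta(w^*)\notin M\triangle M'$. Thus $w^*$ is never deleted, and $\psi$ is rejected.

Valiant and Vazirani~\cite{VV} give a randomized polynomial-time reduction that preserves unsatisfiability and makes a satisfiable formula uniquely satisfiable with inverse polynomial probability. By a union bound, some polynomially long sequence of coin strings contains a successful one for every satisfiable formula of a given length. Take this sequence as advice, and accept if our algorithm accepts all the resulting formulas. This places unsatisfiability in $\mathsf{NP/poly}$.
\end{proof}

It is convenient to give the variables polynomially bounded nonnegative integer \emph{penalties}. The penalty of a solution is the sum over its support.

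\begin{lemma}\label{lem:penalty}
Given a formula $F$ with penalties, and integers $m$ and $\Lambda$ in unary, we can construct in polynomial time an instance of $\MO(\Gamma)$ with parameter $(\Lambda+1)m+\Lambda$ such that the following holds. If $F$ has a $\Lambda$-solution of penalty at most $m$, the answer is yes. If $F$ has no solution of penalty at most $m$, the answer is no.
\end{lemma}
\begin{proof}
Replace a variable of penalty $w$ by $(\Lambda+1)w+1$ copies, and impose each constraint on every choice of copies. In one direction, give all copies the value of the original. In the other, pick one copy of each variable, taking a zero copy whenever there is one.
\end{proof}

The next two constructions share some conventions. Fix a nonempty $A\subseteq D\setminus\{0\}$. A \emph{bundle} is a tuple $p=(p_d)_{d\in A}$ of variables with lists $\{0,d\}$. It is \emph{on} if $p_d=d$ for all $d$, and \emph{off} if all its variables are $0$. To \emph{attach} an $A$-gadget to $p$, add a copy of it and identify every variable labelled $d$ with $p_d$. When $p$ is on, the solution induced on the copy is active.

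Both constructions use the tree whose nodes of depth $j\le\ell$ are the sequences $\mu\in[t]^j$; the children of $\mu$ are $\mu1,\dots,\mu t$. Each node has a bundle $p^\mu$, and the root bundle is forced on by lists. All nodes of the same depth receive the same gadgets, and corresponding copies \emph{share their global variables}. There will therefore be only $t^{O(1)}$ global variables in a tree.

\begin{lemma}\label{lem:zero}
If a pair $(0,c)$ sustains $A$, then $\MO(\Gamma)$ answers queries.
\end{lemma}
\begin{proof}
A \emph{relay} from a bundle $p$ to a bundle $p'$, with \emph{control} $z\in\{0,c\}$, consists of links from $z$ to all the variables $p'_d$, attached to $p$. If $p$ is on and $z=0$, then $p'$ is on. The triple $(p,z,p')$ can take the states $(\text{on},0,\text{on})$ and $(\text{on},c,\text{off})$. Resetting either solution gives $(\text{off},0,\text{off})$.

We first build a selection formula in the spirit of~\cite{KW}. Let $Y$ be a set of at most $t^\ell$ variables with list $\{0,c\}$. Give each tree node $\mu$ of depth $j\ge1$ a control $z^\mu$ of penalty $2^{\ell-j}$. The controls of the leaves are the members of $Y$, padded with variables fixed to $0$. For each inner node $\mu$ and each $i\in[t]$, join $p^\mu$ to $p^{\mu i}$ by a chain of $t-1$ relays whose controls are the $z^{\mu i'}$ with $i'\ne i$. Add one more relay, with control $z^{\mu i}$, from $p^{\mu i}$ to a bundle that is forced off.

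Suppose that $p^\mu$ is on, where $\mu$ has depth $j$. We claim that the nonzero controls strictly below $\mu$ have total penalty at least $2^{\ell-j}-1$, with equality only if they form a path to a leaf. This is trivial for $j=\ell$. If two children have nonzero controls, these alone cost $2^{\ell-j}$. Otherwise all siblings of some child $\mu i$ have control $0$. Then $p^{\mu i}$ is on and $z^{\mu i}\ne0$, and the claim follows by induction. So every solution has penalty at least $2^\ell-1$, with equality only if exactly one member of $Y$ is nonzero.

Conversely, choose a member of $Y$. On the path to its leaf, turn the bundles on and set the controls to $c$. Turn the bundles of all other nodes off, and set their controls to $0$. The chains starting at nodes of the path can be satisfied using the three relay states. The path has one node of each depth, so the gadgets at all other nodes can use the resets of these solutions. This gives a solution of penalty $2^\ell-1$ and support $t^{O(1)}$.

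We now write a query as a system of Boolean constraints of the form ``exactly one member of $Y$ is true''. Take variables $y_\mu$ for $\mu\in[t]^\ell\setminus M$, and $x_{j,i}$ for $j\in[\ell]$, $i\in[t]$. Impose the constraint on the set of all $y_\mu$, and on each set $\{x_{j,i}\}\cup\{y_\mu:\mu_j\ne i\}$. If $y_\mu$ is true, these say that $x_{j,i}$ is true exactly when $\mu_j=i$. Further, express each condition $x_{j,i}\vee\phi_{j,i}$ by $O(t)$ such constraints of arity at most three, using private additional variables~\cite{Sch}. For a query with address $\lambda$, the system is satisfiable exactly when $\lambda\notin M$.

The system has $m_0=O(t^2)$ constraints. Build a selection formula for each, reading $c$ as true and adding up the penalties of shared variables. Lemma~\ref{lem:penalty} with $m=m_0(2^\ell-1)$ and $\Lambda=t^{O(1)}$ completes the proof.
\end{proof}

\begin{lemma}\label{lem:table}
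Suppose that $\pi=(a,b)$ sustains $A$ and that one of the following holds:
\begin{enumerate}
\item[(a)] $\Alt_A(\pi)$ is $\NP$-hard;
\item[(b)] there is a global $A$-link from some $\rho\in\Pi$ to $\pi$;
\item[(c)] $\pi\in\Pi$ and there is an $A$-gate for $\pi$.
\end{enumerate}
Then $\MO(\Gamma)$ answers queries.
\end{lemma}
\begin{proof}
In case (c), put $\rho=\pi$. In cases (b) and (c), write $\rho=(a',b')$ and introduce \emph{input variables} $y_{j,i}$ with list $\{a',b'\}$.

\emph{The table.} For every $j\in[\ell]$, every node $\mu$ of depth $j-1$ and every $i\in[t]$, we create a $\pi$-wire $x^\mu_{j,i}$ and attach the following gadgets to $p^\mu$.
\begin{itemize}
\item In case (a), attach an instance of $\Alt_A(\pi)$ whose answer is yes exactly when $\phi_{j,i}$ is satisfiable. Its distinguished variable is $x^\mu_{j,i}$.
\item In case (b), attach the global link from $y_{j,i}$ to $x^\mu_{j,i}$.
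\item In case (c), the node $\mu$ has wires $x^\mu_{j',i'}$ for all $j'\ge j$ and $i'\in[t]$. At the root these are the input variables. For all $j'>j$ and $i'\in[t]$, attach a gate with switch $x^\mu_{j,i}$, data $x^\mu_{j',i'}$ and output $x^{\mu i}_{j',i'}$.
\item In all cases, attach links from $x^\mu_{j,i}$ to the variables $p^{\mu i}_d$, $d\in A$.
\end{itemize}
Finally, force the bundle of every leaf in $M$ off.

Call a position $(j,i)$ \emph{selected} if $\phi_{j,i}$ is unsatisfiable, in case (a), or if $y_{j,i}=a'$, in the other cases. Call a node $\mu$ selected if all its positions $(j,\mu_j)$ are. We claim that an assignment to the input variables extends to a solution exactly when no leaf in $M$ is selected.

In any solution, induction on the depth shows that the bundle of a selected node is on, as are its wires at selected positions. So the condition is necessary. Conversely, turn on the bundles of the selected nodes. Give their wires the value $a$ at selected positions and $b$ elsewhere. Set the bundles and wires of all other nodes to $0$. Every gadget at a selected node has an active solution with these values, and we choose the same one for corresponding copies. At the unselected nodes we use its reset. If some depth has no selected node, we use there the reset of any active solution that agrees with the global input, if the gadget has one. This proves the claim. If exactly one position is selected for each $j$, then only one node of each depth is selected, and the solution has support $t^{O(1)}$.

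In case (a), the claim and Lemma~\ref{lem:penalty} with all penalties zero finish the proof. In cases (b) and (c), it remains to make the input variables spell out the address $\lambda$.

\emph{The address when $\Alt(\rho)$ is hard.} For each position, add an instance of $\Alt(\rho)$ obtained from $\phi_{j,i}$, with distinguished variable $y_{j,i}$. It always allows $y_{j,i}=a'$, and it allows $y_{j,i}=b'$ exactly when $\phi_{j,i}$ is satisfiable. So $\lambda$ must be selected, and it can be the only selected leaf. We conclude as before.

\emph{The address when $\Alt(\rho)$ is easy.} Consider the formula on the variable set $D^2$ whose solutions are the binary polymorphisms of $\Gamma$, and let $y$ be its variable $(a',b')$. Since $\rho$ is irreducible, fixing all variables $(0,e)$ to $0$ excludes $y=b'$. Take a minimal set of these variables with this effect. It is nonempty because the second projection is a solution. Choose a member $z$, and fix the others to $0$. In the resulting formula $F_0$, the value $z=0$ forces $y=a'$. There is a solution with $(z,y)=(0,a')$, and there is one with $y=b'$.

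The table with $\ell=2$, $t=1$ and $M=\{(1,1)\}$ is a fixed formula $F_1$. By the claim, it forbids the values $(a',a')$ on its two input variables and allows the other three combinations.

For each $j$, make the variable sets of the $\phi_{j,i}$ disjoint, and take new Boolean variables $w_1,\dots,w_t$. Form the clauses
\[
w_i\vee C\quad(C\text{ a clause of }\phi_{j,i}),\qquad \bar w_i\vee\bar w_{i'}\quad(i<i'),\qquad w_i\vee\bar w_i .
\]
They are satisfiable, and every satisfying assignment makes $w_i$ true exactly for $i=\lambda_j$. Take a copy of $F_0$ for every occurrence of a literal, and give its variable $z$ penalty $1$. Join the $y$-variables of two occurrences by $F_1$ if they lie in the same clause or are complementary. Identify $y_{j,i}$ with the $y$-variable of the literal $w_i$ in $w_i\vee\bar w_i$.

Let $m$ be the total number of occurrences minus the total number of clauses. A solution of penalty at most $m$ has $z=0$ on exactly one occurrence in each clause, and these literals are consistent. It therefore selects $\lambda$. Conversely, choosing one true literal per clause in satisfying assignments gives penalty $m$ and selects only the positions of $\lambda$. We added $t^{O(1)}$ variables, so Lemma~\ref{lem:penalty} applies.
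\end{proof}

\section{A dichotomy for conservative languages}\label{sec:dich}

We first state the condition that separates the two cases. A \emph{profile} is a nonempty symmetric set $P\subseteq\Pi$ such that $(d,0)\in P$ for every $d\in B$, where $B$ is the set of nonzero values occurring in $P$. In the kernel, $P$ will consist of the pairs that still occur together in the list of an unmarked variable.

Let $P^{(3)}$ be the set of triples $(d,e,e')$ over $B\cup\{0\}$ such that each of $(d,e)$ and $(d,e')$ either lies in $P$ or equals $(d,d)$. Define $\Pi^{(3)}\subseteq D^3$ in the same way. A \emph{merge operation} for $P$ is a map $h\colon P^{(3)}\to D$ with the following properties.
\begin{enumerate}
\item[(M1)] $h(d,e,e')=d$ whenever $d\in\{0,e,e'\}$.
\item[(M2)] Let $R\in\Gamma$ and $\alpha,\beta,\gamma\in R^K$. Suppose that $(\alpha_i,\beta_i,\gamma_i)$ lies in $\Pi^{(3)}$ for $i\in K$ and in $P^{(3)}$ for $i\notin K$. Then $R^K$ contains the tuple with entries $\alpha_i$ for $i\in K$ and $h(\alpha_i,\beta_i,\gamma_i)$ for $i\notin K$.
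\end{enumerate}
A pair $(a,b)\in P$ is \emph{removable} if $\Alt_B(a,b)$ is easy and some merge operation has $h(a,b,0)=b$. By (M1), this implies $a\ne0$. The language $\Gamma$ is \emph{stepwise mergeable} if every profile contains a removable pair. The definition involves only finitely many operations of bounded arity, so the property is decidable.

On the Boolean domain the only possible profile is $\{(1,0),(0,1)\}$. The only candidate for $h$ is then $d\wedge(e\vee e')$, the operation behind mergeability in~\cite{KW}.

Section~\ref{sec:kernel} gives the kernel. Section~\ref{sec:pins} contains two lemmas on gadgets, which we use in Section~\ref{sec:hard} to reach the situations of Section~\ref{sec:lower}. Two consequences follow in Section~\ref{sec:cons}.

\begin{theorem}\label{th:main}
Let $\Gamma$ be a finite conservative language on a finite domain. If $\Gamma$ is stepwise mergeable, then $\MO(\Gamma)$ has a polynomial kernel. Otherwise it has no polynomial compression unless $\collapse$.
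\end{theorem}

\subsection{A list reduction for stepwise mergeable languages}\label{sec:kernel}

Fix an instance with variable set $V$ and parameter $k$. Deleting a value from a list is \emph{safe} if the support of every old $k$-solution contains the support of a new solution. Deletions create no new solutions, so any statement about all $k$-solutions remains true afterwards. If a list becomes empty, we reject.

\begin{lemma}\label{lem:irred}
By safe deletions, we can ensure in polynomial time that every pair of values from a common list lies in $\Pi$.
\end{lemma}
\begin{proof}
Suppose that $a,b\in L(x)$ and that $(a,b)$ is reducible, with polymorphism $f$. Build a formula with variables $(v,d)$ for $v\in V$ and $d\in L(v)$. The list of $(v,d)$ is $\{0\}$ if $d=0$, and $L(v)$ otherwise. For every constraint $R(v_1,\dots,v_r)$ and every $\alpha\in R$ that respects the lists, impose $R((v_1,\alpha_1),\dots,(v_r,\alpha_r))$. The map $(v,d)\mapsto d$ is a solution. We can therefore decide in polynomial time whether some solution $g$ has $g(x,a)=b$.

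If so, it is safe to delete $a$ from $L(x)$, since a solution $s$ with $s(x)=a$ can be replaced by $v\mapsto g(v,s(v))$. If not, we delete $b$. Indeed, a solution $u$ with $u(x)=b$ would give such a map, namely $g(v,d)=f(d,u(v))$. We repeat this for as long as possible.
\end{proof}

The next lemma is a version of the sunflower argument of~\cite{KW}.

\begin{lemma}\label{lem:cores}
Given $X\subseteq V$, we can find in polynomial time a set $X'\supseteq X$ of size polynomial in $|X|+k$, and for each constraint $R(v_1,\dots,v_r)$ a set $K$ with
\[\{i:v_i\in X\}\subseteq K\subseteq\{i:v_i\in X'\},\]
such that every $k$-solution satisfies $R^K(v_1,\dots,v_r)$.
\end{lemma}
\begin{proof}
Let $r$ be the maximum arity, and put $X_0=X$. In round $j$, group the constraints not yet handled by their relation, the set $K$ of positions holding variables of $X_j$, and the variables in these positions. The other variables of a constraint form its \emph{petal}. If the petals of a group are empty, assign $K$ to its constraints.

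In any other group, choose a maximal family of pairwise disjoint petals. If it has more than $k$ members, then every $k$-solution vanishes on one of them, and we may assign $K$ to the whole group. Otherwise add the at most $rk$ variables of the family to $X_{j+1}\supseteq X_j$. Every constraint of the group then has more positions in $X_{j+1}$ than in $X_j$.

All constraints are handled after $r+1$ rounds, and round $j$ has at most $|\Gamma|(|X_j|+1)^r$ groups. Take $X'=X_{r+1}$.
\end{proof}

We now describe one phase of the kernel. For a set $X$ of \emph{marked} variables, let $P(X)$ be the set of pairs that occur together in the list of a variable outside $X$.

\begin{lemma}\label{lem:phase}
Let $\Gamma$ be stepwise mergeable, and assume that Lemma~\ref{lem:irred} has been applied. Suppose that all lists outside $X$ contain $0$ and that $P(X)\ne\emptyset$. In polynomial time, we can either correctly reject, or make safe deletions and find $X''\supseteq X$ of size polynomial in $|X|+k$ such that all lists outside $X''$ contain $0$ and $P(X'')$ is a proper subset of the original set $P(X)$.
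\end{lemma}
\begin{proof}
The set $P=P(X)$ is a profile. Fix a removable pair $(a,b)\in P$ and a merge operation $h$ with $h(a,b,0)=b$. Apply Lemma~\ref{lem:cores}, adding a variable if necessary so that $X'\ne X$. For a constraint $C=R(v_1,\dots,v_r)$ with assigned set $K$, let $T(C)$ be the set of tuples of $R^K$ that respect the current lists.

A \emph{relaxed solution} is a map $\tau$ on $V\setminus X$ that respects the lists, such that for every constraint $C$ some $\beta\in T(C)$ has $\beta_i=\tau(v_i)$ for all $i\notin K$. Every $k$-solution restricts to a relaxed solution.

Let $x\notin X'$ and $a,b\in L(x)$. We use two tests. Both are instances of $\Alt_B(a,b)$, so they take polynomial time.

\emph{The first test.} Take local variables $(v,d)$ with list $L(v)$, for $v\notin X$ and $d\in L(v)$. For every $C$ and $\alpha\in T(C)$, impose $R^K$ with the variable $(v_i,\alpha_i)$ in each position $i\notin K$, and a new global variable with list $L(v_i)$ in each position $i\in K$. The map $(v,d)\mapsto d$ extends to a solution. Ask whether some solution $g$ has $g(x,a)=b$.

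A relaxed solution $\tau$ with $\tau(x)=b$ yields such a solution, with $g(v,d)=\tau(v)$. So if the test fails, no $k$-solution has $x=b$. If it succeeds, every $k$-solution $s$ with $s(x)=a$ yields a relaxed solution $v\mapsto g(v,s(v))$ with $x=b$.

\emph{The second test.} This test depends on a variable $q\in X'\setminus X$ and a value $c\in L(q)$. Take local variables $(v,d,e)$ with list $L(v)$, for $v\notin X$ and $d,e\in L(v)$. Using a label or the list $\{0\}$, require $(v,d,e)$ to take the value $d$ whenever
\begin{equation}\label{eq:fixed}
d=0,\quad\text{or}\quad d=e,\quad\text{or}\quad(v,d)=(q,c).
\end{equation}
For every $C$ and $\alpha,\beta\in T(C)$, impose $R^K$ with the variable $(v_i,\alpha_i,\beta_i)$ in each position $i\notin K$, and a global variable fixed to $\alpha_i$ in each position $i\in K$. The map $(v,d,e)\mapsto d$ gives an active solution. Ask whether some active solution $g_{q,c}$ maps $(x,a,b)$ to $b$.

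Suppose that $u$ is a $k$-solution with $u(q)=c$ and $u(x)=0$. Then $(v,d,e)\mapsto h(d,e,u(v))$ gives such a solution. The requirements~\eqref{eq:fixed} follow from (M1). The constraints and lists follow from (M2), with $\gamma$ the tuple of values of $u$. So if the test fails, then $x$ is nonzero in every $k$-solution with $q=c$.

\emph{The procedure.} Start with empty sets $F$ and $F_{q,c}$. Process each $x\notin X'$ with $a,b\in L(x)$ as follows.
\begin{enumerate}
\item If the first test fails, delete $b$ from $L(x)$ when $b\ne0$, and add $x$ to $F$ when $b=0$.
\item Otherwise, if the second test fails for some $(q,c)$ with $|F_{q,c}|\le k$, add $x$ to $F_{q,c}$.
\item Otherwise, delete $a$ from $L(x)$.
\end{enumerate}
Every $k$-solution is nonzero on $F$, so we reject if $|F|>k$. Otherwise let $X''$ be the union of $X'$, $F$ and the sets $F_{q,c}$. Each $F_{q,c}$ has at most $k+1$ elements. The value $0$ is never deleted, and no list outside $X''$ contains both $a$ and $b$. It remains to prove that Step~3 is safe.

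Let $s$ be a $k$-solution with $s(x)=a$. For each $q\in X'\setminus X$, the set $F_{q,s(q)}$ lies in the support of $s$. It therefore has at most $k$ elements, and so the second test succeeded for $(q,s(q))$. The first test provides a relaxed solution $\tau$ with $\tau(x)=b$. For each $q\in X'\setminus X$ in turn, replace $\tau$ by
\[v\longmapsto g_{q,s(q)}(v,s(v),\tau(v)).\]
After each replacement, every set $T(C)$ contains the tuple that agrees with $s$ on $K$ and with the new $\tau$ elsewhere. In particular, $\tau$ is still a relaxed solution, and $\tau(x)=b$. By~\eqref{eq:fixed}, the new $\tau$ agrees with $s$ at $q$, at all variables where it agreed before, and wherever $s$ is zero.

At the end, extend $\tau$ to $X$ by the values of $s$. It now agrees with $s$ on $X'$, which contains all variables in the positions $K$. Hence it satisfies every constraint. Its support lies in that of $s$, and it gives $x$ the value $b$.
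\end{proof}

\begin{theorem}\label{th:kernel}
If $\Gamma$ is stepwise mergeable, then in polynomial time we can either correctly reject or find $k^{O(1)}$ variables that contain every inclusion-minimal support of size at most $k$. Consequently, $\MO(\Gamma)$ has a polynomial kernel.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:irred}. Let $X$ be the set of variables whose lists do not contain $0$, and reject if $|X|>k$. After at most $|D|^2$ applications of Lemma~\ref{lem:phase}, we have marked $k^{O(1)}$ variables and every other list is $\{0\}$. Safe deletions preserve all minimal supports of size at most $k$. To obtain the kernel, identify the unmarked variables into one and remove repeated constraints.
\end{proof}

\subsection{Pins and implications}\label{sec:pins}

Fix $B\subseteq D\setminus\{0\}$. From now on, local wires are used only for pairs whose first entry lies in $B\cup\{0\}$. Write $\rho\to\pi$ if there is a local $B$-link from $\rho$ to $\pi$. This relation is reflexive. It is also transitive, since the output of one link can be identified with the input of the next.

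Let $(G,\sigma,x)$ be an instance of $\Alt_B(\pi)$, where $\pi=(a,b)$. The \emph{pin} on a variable $v$ is the condition $v=\sigma(v)$. The \emph{weak pin} on a local variable $v$ is the condition $v\in\{0,\sigma(v)\}$. On local variables we use these only when $\sigma(v)\in B\cup\{0\}$. Each such condition can then be imposed on the active solutions by a label or a list. A set of conditions on distinct variables is \emph{blocking} if no active solution that satisfies them has $x=b$.

\begin{lemma}\label{lem:pivot}
Let $v$ be a variable of a minimal blocking set $Q$. There is an active solution $\tau$ with $\tau(x)=b$ that violates only the condition of $Q$ on $v$, and for which there is a $B$-link from $(\sigma(v),\tau(v))$ to $\pi$. The link is local or global according as $v$ is.
\end{lemma}
\begin{proof}
By minimality, some active solution $\tau$ has $\tau(x)=b$ and violates only the condition on $v$. Choose one with $\tau(v)=0$ if possible. Impose the other conditions of $Q$. By adding lists, make $v$ a $(\sigma(v),\tau(v))$-wire and $x$ a $\pi$-wire. Both $\sigma$ and $\tau$ remain active solutions.

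Suppose that some active solution has $v$ on and $x=b$. It violates the condition on $v$, so $v\ne\sigma(v)$. Since $v$ is on, this gives $v=0\ne\tau(v)$, contrary to the choice of $\tau$.
\end{proof}

For $A\subseteq B$, let $G^A$ be the $A$-gadget obtained from $G$ by replacing every label $d\notin A$ by the list $\{0,d\}$.

\begin{lemma}\label{lem:labels}
Suppose that $A$ contains every $d\in B$ with $(d,0)\to\pi$. Then $G\mapsto G^A$ is a reduction from $\Alt_B(\pi)$ to $\Alt_A(\pi)$. It also turns $B$-links to $\pi$ into $A$-links, and $B$-gates for $\pi$ into $A$-gates.
\end{lemma}
\begin{proof}
Every active solution of $G$ is an active solution of $G^A$. Let $(G,\sigma,x)$ be a no-instance, and regard $G^A$ as a $B$-gadget. The pins on the variables that lost their labels form a blocking set. If a minimal blocking subset were nonempty, Lemma~\ref{lem:pivot} would give $(d,0)\to\pi$ for some $d\notin A$. So the empty set is blocking, as required.

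For a link or gate, let $\sigma$ be the first of its prescribed solutions. The condition that an input is on is then a pin or a weak pin. Impose these conditions on $G^A$ and repeat the argument.
\end{proof}

\subsection{Kernel lower bounds for the remaining languages}\label{sec:hard}

Let $P$ be a profile with no removable pair, and let $B$ be its set of nonzero values. We choose a pair that comes as early as possible in the preorder $\to$.

First choose $a_0\in B$ such that $(d,0)\to(a_0,0)$ implies $(a_0,0)\to(d,0)$ for all $d\in B$, and put
\[A=\{d\in B:(d,0)\to(a_0,0)\}.\]
Next choose $\pi=(a,b)\in P$ with $\pi\to(a_0,0)$ such that
\begin{equation}\label{eq:source}
\rho\in P\ \text{ and }\ \rho\to\pi\quad\text{imply}\quad\pi\to\rho .
\end{equation}
Among such pairs, take one with $b=0$ if possible. Then, if $b\ne0$, no $d\in B$ has $(d,0)\to\pi$, since such a pair $(d,0)$ would also be an admissible choice.

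\begin{lemma}\label{lem:gate}
At least one of the following holds:
\begin{enumerate}
\item[(i)] $(0,c)\to\pi$ for some $c\ne0$;
\item[(ii)] $\Alt_B(\pi)$ is hard;
\item[(iii)] there is a global $B$-link from a pair in $\Pi$ to $\pi$;
\item[(iv)] there is a $B$-gate for $\pi$.
\end{enumerate}
\end{lemma}
\begin{proof}
Assume that (i)--(iii) fail. Then $a\ne0$. Since $\pi$ is not removable, no merge operation has $h(a,b,0)=b$.

Let $G$ have a global variable for each triple in $\Pi^{(3)}$ and a local variable for each triple in $P^{(3)}$. For $d\in B$, label the local variable $(d,d,d)$ with $d$. For all $R,K,\alpha,\beta,\gamma$ as in (M2), impose $R^K$ on the variables $(\alpha_i,\beta_i,\gamma_i)$, taken global for $i\in K$ and local otherwise. The unary relations restrict every global variable to its own entries, and every local variable to its own entries and $0$. The three projections are active solutions. Let $\sigma$ be the first projection, and let $x'$ be the local variable $(a,b,0)$.

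In the instance $(G,\sigma,x')$, pin all global variables and all local variables $(d,e,e')$ with $d\in\{0,e,e'\}$. A solution that satisfies these pins is a merge operation on the local variables, so the pins are blocking. Let $Q$ be a minimal blocking subset. By Lemma~\ref{lem:pivot}, a global variable in $Q$ would give (iii), and a local variable with first entry $0$ would give (i). Thus every variable of $Q$ is local and has the form $(d,d,e)$ or $(d,e,d)$, with $d\ne0$ and $(d,e)\in P$.

We first construct a gadget that has all the properties of a gate except possibly the solution $(b,b,0)$. Let $y$ and $x$ be new local $\pi$-wires.

\emph{Case $b\ne0$.} The weak pins on the variables of $Q$ are already blocking. If they were not, we could impose them and apply Lemma~\ref{lem:pivot} to a minimal blocking subset of $Q$ in the resulting gadget. This would give $(d,0)\to\pi$, contrary to the choice of $\pi$.

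Let $Q'$ be a minimal blocking set of these weak pins. For a variable $(d,d,e)$ or $(d,e,d)$ of $Q'$, Lemma~\ref{lem:pivot} gives $e\ne0$ and $(d,e)\to\pi$. Hence $\pi\to(d,e)$ by~\eqref{eq:source}. The variable is a $(d,e)$-wire, and it is on exactly when its weak pin holds. Add links from $y$ to the variables $(d,d,e)$ of $Q'$, and from $x$ to its variables $(d,e,d)$. If $y$ and $x$ are on, then $Q'$ holds and $x'$ is on. The three projections extend to active solutions with $(y,x,x')=(a,a,a)$, $(a,b,b)$ and $(b,a,0)$.

\emph{Case $b=0$.} The second and third projections both give $x'=0$, so $Q$ contains variables of both forms. Take two of its variables $v_1,v_2$, and impose the other pins. Let $\tau_i$ be the solution that Lemma~\ref{lem:pivot} provides for $v_i$. Put $(d_i,e_i)=(\sigma(v_i),\tau_i(v_i))\in P$, and make $v_i$ a $(d_i,e_i)$-wire. We have $(d_i,e_i)\to\pi$, and hence $\pi\to(d_i,e_i)$.

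We want $v_i$ to be on only when its pin holds. This is automatic if $e_i=0$. If $e_i\ne0$, consider a local link from $(d_i,e_i)$ to $\pi$. An active solution of this link with input $0$ would have output $a$. Restricting the input to $\{0,e_i\}$ would then show $(0,e_i)\to\pi$, which is (i). So the link excludes input $0$ and allows both $d_i$ and $e_i$. Add a new copy of it with input $v_i$.

Now add links from $y$ to $v_1$ and from $x$ to $v_2$. If $y$ and $x$ are on, then $Q$ holds and $x'$ is on. The solutions $\sigma$, $\tau_2$ and $\tau_1$ extend to the first three prescribed solutions.

\emph{The fourth solution.} Suppose, in either case, that no active solution has $(y,x,x')=(b,b,0)$. Add a link from $y$ to an $(a_0,0)$-wire $o$. Extend the solution $(b,a,0)$ by $o=0$, and regard the result as an instance of $\Alt_B(\pi)$ with distinguished variable $x$. Since $o=0$ forces $y=b$, the pins $o=0$ and $x'=0$ are blocking. The empty set is not blocking, because the solution $(a,b,b)$ also extends. Lemma~\ref{lem:pivot} now gives (i), a contradiction. So (iv) holds.
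\end{proof}

\begin{theorem}\label{th:lower}
If $\Gamma$ is not stepwise mergeable, then $\MO(\Gamma)$ has no polynomial compression unless $\collapse$.
\end{theorem}
\begin{proof}
Choose $P$, $B$, $A$ and $\pi$ as above. For every $d\in A$ we have
\[\pi\to(a_0,0)\to(d,0)\to(a_0,0).\]
By transitivity and the definition of $A$, Lemma~\ref{lem:labels} therefore applies to $\pi$ and to every pair $(d,0)$ with $d\in A$. In particular, $\pi$ sustains $A$.

In case (i) of Lemma~\ref{lem:gate}, the pair $(0,c)$ sustains $A$ for the same reason, and we apply Lemma~\ref{lem:zero}. In cases (ii), (iii) and (iv), Lemma~\ref{lem:labels} yields conditions (a), (b) and (c) of Lemma~\ref{lem:table}, respectively; for (c), note that $\pi\in P\subseteq\Pi$. So $\MO(\Gamma)$ answers queries, and Lemma~\ref{lem:query} applies.
\end{proof}

Theorems~\ref{th:kernel} and~\ref{th:lower} together give Theorem~\ref{th:main}.

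\subsection{On compositions and repairs}\label{sec:cons}

We return to the example of the introduction. It shows that the table lookups cannot be replaced by OR-cross-compositions~\cite{BJK}.

\begin{proposition}\label{prop:example}
Let $\Gamma$ consist of $R_{\rm Horn}$, $R_{\rm col}$, $R_{\rm flag}$ and all unary relations. Unless $\collapse$, the problem $\MO(\Gamma)$ has no polynomial compression, and no $\NP$-hard language OR-cross-composes into it.
\end{proposition}
\begin{proof}
Impose $R_{\rm col}$ on the edges of a connected graph, and add $R_{\rm flag}(v,x)$ for one vertex $v$. The all-ones assignment is a solution, and $x=0$ is possible exactly when the graph is $3$-colourable. So, unless $\mathsf P=\NP$, the problem $\Alt(1,0)$ is hard and $\{(1,0),(0,1)\}$ is a profile. A merge operation with $h(1,0,0)=0$ would map the tuples $(1,1,1),(1,0,0),(0,1,0)$ of $R_{\rm Horn}$ to $(1,1,0)$. Hence Theorem~\ref{th:lower} applies.

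For the second statement, it suffices to give a \emph{co-nondeterministic} polynomial compression: every computation path maps a yes-instance to a yes-instance, and some path maps a no-instance to a no-instance. Such a compression, together with an OR-cross-composition from an $\NP$-hard language, implies $\collapse$~\cite{DvM,Kra}.

Variables in $R_{\rm col}$-constraints, or in the first position of an $R_{\rm flag}$-constraint, are never zero. We may thus assume that there are at most $k$ of them. The $R_{\rm col}$-constraints divide them into components, and each component is either all ones or properly list-coloured from $E$. Once we know which components are colourable, what remains is a Horn minimization problem, solvable in polynomial time.

Guess a set $U$ of components, and solve the instance on the assumption that exactly those outside $U$ are colourable. If the answer is yes, output yes. Otherwise output the question whether some component in $U$ is colourable. For a no-instance, the correct guess produces a no. For a yes-instance, either $U$ contains a colourable component or the assumption only relaxes the instance, so every guess produces a yes.
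\end{proof}

The default value may also vary from variable to variable. In $\textsc{Repair}(\Gamma)$ we are given a formula, an arbitrary reference assignment and a parameter $k$. We ask for a solution that differs from the reference on at most $k$ variables. For graph colouring with at least three colours, polynomial kernels were excluded in~\cite{DL,GJLMR}.

\begin{corollary}\label{cor:repair}
For every finite conservative language $\Gamma$, either $\textsc{Repair}(\Gamma)$ has a polynomial kernel, or it has no polynomial compression unless $\collapse$. A decidable condition separates the two cases.
\end{corollary}
\begin{proof}
Take a new domain consisting of $0$ and all pairs over $D$. For every $r$-ary $R\in\Gamma$ and $\omega\in D^r$, obtain a relation $R_\omega$ from $R$ by replacing each entry $\alpha_i$ by $0$ if $\alpha_i=\omega_i$, and by $(\omega_i,\alpha_i)$ otherwise. Let $\Gamma^*$ consist of these relations and all unary relations. An instance of $\textsc{Repair}(\Gamma)$ is then an instance of $\MO(\Gamma^*)$.

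Conversely, each $R_\omega$-constraint prescribes reference values for its variables. A variable with just one prescribed reference translates back, together with its list. A variable with two different references must be $0$. We reject if its list forbids this, and otherwise replace its occurrences by variables fixed to their references. A variable that occurs only in unary constraints is solved separately.

Neither reduction increases $k$, so we may apply Theorem~\ref{th:main} to $\Gamma^*$.
\end{proof}

\section{Conclusion}\label{sec:concl}

Assuming that $\NP\not\subseteq\mathsf{coNP/poly}$, stepwise mergeability determines whether $\MO(\Gamma)$ has a polynomial kernel, for every finite conservative language on every finite domain. Whenever a polynomial compression exists, there is a kernel that only shrinks lists and discards variables, and that preserves all minimal supports of size at most $k$.

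Languages without lists remain open on domains of size at least three. Our proof uses lists both to delete values and to confine each wire to three values. We also do not know the optimal exponent of the kernel, or whether the assumption can be weakened to $\NP\ne\mathsf{coNP}$, as it can for compositions~\cite{FG}.

\begin{thebibliography}{99}

\bibitem{BJK} H.~L. Bodlaender, B.~M.~P. Jansen and S.~Kratsch. Kernelization lower bounds by cross-composition. \emph{SIAM J. Discrete Math.} 28, 2014.

\bibitem{Bul11} A.~A. Bulatov. Complexity of conservative constraint satisfaction problems. \emph{ACM Trans. Comput. Log.} 12, 2011.

\bibitem{Bul16} A.~A. Bulatov. Conservative constraint satisfaction re-revisited. arXiv:1408.3690, 2014.

\bibitem{Bul17} A.~A. Bulatov. A dichotomy theorem for nonuniform CSPs. In \emph{FOCS}, 2017.

\bibitem{BM} A.~A. Bulatov and D.~Marx. Constraint satisfaction parameterized by solution size. \emph{SIAM J. Comput.} 43, 2014.

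\bibitem{DL} M.~De Biasi and J.~Lauri. On the complexity of restoring corrupted colorings. arXiv:1701.01939, 2017.

\bibitem{DvM} H.~Dell and D.~van Melkebeek. Satisfiability allows no nontrivial sparsification unless the polynomial-time hierarchy collapses. \emph{J. ACM} 61, 2014.

\bibitem{FG} F.~V. Fomin and P.~A. Golovach. Kernelization lower bounds under $\mathrm{NP}\ne\mathrm{coNP}$. arXiv:2612.25558, 2026.

\bibitem{GJLMR} V.~Garnero, K.~Junosza-Szaniawski, M.~Liedloff, P.~Montealegre and P.~Rz\c{a}\.zewski. Fixing improper colorings of graphs. arXiv:1607.06911, 2016.

\bibitem{KMM} K.~Kearnes, P.~Markovi\'c and R.~McKenzie. Optimal strong Mal'cev conditions for omitting type 1 in locally finite varieties. \emph{Algebra Universalis} 72, 2014.

\bibitem{Kra} S.~Kratsch. Co-nondeterminism in compositions: A kernelization lower bound for a Ramsey-type problem. arXiv:1107.3704, 2011.

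\bibitem{KMW} S.~Kratsch, D.~Marx and M.~Wahlstr\"om. Parameterized complexity and kernelizability of Max Ones and Exact Ones problems. \emph{ACM Trans. Comput. Theory} 8, 2016.

\bibitem{KW} S.~Kratsch and M.~Wahlstr\"om. Preprocessing of Min Ones problems: A dichotomy. In \emph{ICALP}, LNCS 6198, pages 653--665, 2010.

\bibitem{LW} V.~Lagerkvist and M.~Wahlstr\"om. Kernelization of constraint satisfaction problems: A study through universal algebra. arXiv:1706.05941, 2017.

\bibitem{Sch} T.~J. Schaefer. The complexity of satisfiability problems. In \emph{STOC}, 1978.

\bibitem{Siv} D.~Sivakumar. On membership comparable sets. \emph{J. Comput. Syst. Sci.} 59, 1999.

\bibitem{VV} L.~G. Valiant and V.~V. Vazirani. NP is as easy as detecting unique solutions. \emph{Theoret. Comput. Sci.} 47, 1986.

\bibitem{Zhuk} D.~Zhuk. A proof of the CSP dichotomy conjecture. \emph{J. ACM} 67, 2020.

\end{thebibliography}

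\end{document}
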